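\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Jst}{J_{\rm st}}
\newcommand{\ost}{\omega_{\rm st}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\begin{document}

\title[$J$-holomorphic curves in a compact hypersurface]
{$J$-holomorphic curves contained in a compact hypersurface:
dimension six and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Diederich and Forn\ae ss, a compact real analytic
hypersurface of $\C^n$ contains no holomorphic curve. Mazzilli extended
this to the analytic almost complex structures on $\C^2$ adapted to the
standard symplectic form. We show that for every $n\geq3$ the extension
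is false, even for pseudoconvex hypersurfaces and for compatible
structures arbitrarily $C^0$-close to the standard one. The curves
foliate a closed $3$-manifold. The same phenomenon occurs in every open
subset of every analytic symplectic manifold of dimension at least six.
In contrast, the theorem remains true in all dimensions for germs of
complex hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(V,J)$ be a real analytic almost complex manifold of dimension $2n$,
and let $H=\{\rho=0\}$ be a real analytic hypersurface. Throughout,
``analytic'' means real analytic. We write $T^JH=TH\cap JTH$, and we
denote by $\Jst$ and $\ost$ the standard structures of $\C^n$.

\begin{defn}
A $2$-form $\omega$ \emph{tames} $J$ if $\omega(v,Jv)>0$ for all
$v\neq0$. If moreover $\omega(J\cdot,J\cdot)=\omega$, then $J$ is
\emph{compatible} with $\omega$.
\end{defn}

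\begin{defn}
The boundary $H$ of $\{\rho<0\}$ is \emph{pseudoconvex} if its Levi form
$v\mapsto-d(d\rho\circ J)(v,Jv)$ is nonnegative on $T^JH$. It is
\emph{strictly pseudoconvex} at the points where this form is positive
definite.
\end{defn}

Diederich and Forn\ae ss \cite{DF} proved that a compact analytic subset
of $\C^n$ contains no germ of holomorphic curve. This is why bounded
domains with analytic boundary are of finite type. Using the notion of
type developed in \cite{BM}, Mazzilli \cite[Theorem 0-9]{Maz} showed that
on $\C^2$ integrability can be replaced by a symplectic condition: if $J$
is analytic and adapted to $\ost$, every compact analytic hypersurface is
of finite type. He proposed to study these questions in higher dimension,
beginning with pseudoconvex hypersurfaces.

The later papers \cite{AM,BoM,NC} treat the local question of when a disc
passes through a given point. We answer the global question. In the next
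two statements, $(V,\omega)$ is an analytic symplectic manifold of
dimension $2n$ and $J_0$ is an analytic structure compatible with
$\omega$. Norms are taken for the metric $g=\omega(\cdot,J_0\cdot)$.

\begin{theo}\label{thm:main}
Suppose $n\geq3$. Let $U\subset V$ be a nonempty open set and let
$\varepsilon>0$. There are an analytic structure $J$ compatible with
$\omega$, with $\sup_V|J-J_0|<\varepsilon$, and a domain $\Omega\Subset U$
with smooth analytic boundary $H$, such that:
\begin{enumerate}
\item $H$ is pseudoconvex for $J$;
\item $H$ contains two disjoint closed analytic $3$-manifolds foliated by
$J$-holomorphic curves;
\item $H$ is strictly pseudoconvex at all its other points.
\end{enumerate}
On any given compact set disjoint from $U$, one can also take $J$
arbitrarily $C^1$-close to $J_0$.
\end{theo}

From dimension eight on, and if pseudoconvexity is not required, the
hypersurface can be prescribed. It may be the unit sphere of $\C^4$, for
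instance.

\begin{theo}\label{thm:given}
Let $k\geq1$ and $n\geq3k+1$. Let $H\subset V$ be any nonempty analytic
hypersurface and let $\varepsilon>0$. There is an analytic structure $J$
compatible with $\omega$, with $\sup_V|J-J_0|<\varepsilon$, for which $H$
contains a closed analytic $3k$-manifold foliated by $J$-complex
submanifolds of complex dimension $k$.
\end{theo}

The proofs do not use $d\omega=0$. Both theorems therefore apply to every
analytic almost complex manifold with an analytic Hermitian metric.

What does extend to all dimensions is the statement in complex
codimension one.

\begin{theo}\label{thm:div}
Let $n\geq2$ and let $J$ be an analytic structure on $\R^{2n}$ tamed by
$\ost$. A compact analytic hypersurface contains no germ of $J$-complex
submanifold of complex dimension $n-1$.
\end{theo}

\begin{cor}\label{cor:dich}
Let $n\geq2$. The following assertion is true if and only if $n=2$: for
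every analytic $J$ on $\R^{2n}$ tamed by $\ost$, no compact analytic
hypersurface contains a nonconstant $J$-holomorphic disc. The answer is
the same if one considers only pseudoconvex hypersurfaces and compatible
structures $J$ with $\sup|J-\Jst|<\varepsilon$, for any fixed
$\varepsilon>0$.
\end{cor}

\begin{proof}
A nonconstant disc is immersed at some point. So the case $n=2$, which is
Mazzilli's, follows from Theorem \ref{thm:div}. For $n\geq3$ apply Theorem
\ref{thm:main} to $(\C^n,\ost,\Jst)$.
\end{proof}

Grauert's solution of the Levi problem \cite{Gra} implies that a
relatively compact strictly pseudoconvex domain of a K\"ahler manifold
with exact K\"ahler form is Stein. This also fails after an arbitrarily
small uniform perturbation.

\begin{cor}\label{cor:levi}
For $n\geq3$ there are analytic structures $J$ on $\C^n$, compatible with
$\ost$ and arbitrarily $C^0$-close to $\Jst$, for which the unit ball has
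strictly pseudoconvex boundary but carries no strictly plurisubharmonic
function of class $C^2$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with $U$ the ball of radius $1/2$ and with
$J$ close to $\Jst$ in the $C^1$ sense near the unit sphere. This sphere
remains strictly pseudoconvex. A function on the ball attains its maximum
over one of the foliated $3$-manifolds at some point. It cannot be
strictly subharmonic on the leaf through that point.
\end{proof}

The last argument also shows that the topology in Theorem \ref{thm:main}
cannot be improved to $C^1$. Indeed, $|z|^2$ remains strictly
plurisubharmonic on a fixed ball under $C^1$-small changes of $\Jst$.

The counterexamples come from a statement about $\C^3$ with its standard
structure. A real subspace $E$ of a Hermitian space $(T,J_0)$ is called
\emph{$\delta$-complex} if $\operatorname{dist}(J_0v,E)\leq\delta|v|$ for
all $v\in E$.

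\begin{theo}\label{thm:key}
For every $\delta>0$ there are a closed analytic submanifold
$M\subset\C^3$ of dimension $3$ and a nowhere vanishing analytic $1$-form
$\alpha$ on $M$, with $\alpha\wedge d\alpha=0$, such that all the planes
$\ker\alpha$ are $\delta$-complex.
\end{theo}

For $\delta=0$ this would contradict the maximum principle. Our leaves are
made of pieces of branched covers of complex lines, placed tangentially to
a sphere of very large radius $R$. Each piece leaves the sphere only by
$O(1/R)$. A correction of that size lets finitely many pieces be repeated
indefinitely.

Several ideas are borrowed. Closing up a foliation by tree-like leaves
with the help of a covering map of the transverse circle goes back to
Hirsch \cite{Hir}. That a tangential step increases the radius only to
second order is familiar from Nadirashvili's construction \cite{Nad}. The
proof of Theorem \ref{thm:div} adapts an argument of Glutsyuk, presented
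in \cite{Maz}, which uses Gromov's lines \cite{Gro1}.

Sullivan's duality \cite{Sul} and Gromov's $h$-principle for symplectic
embeddings \cite{Gro2} suggest that foliations without invariant
transverse measure should embed with symplectic leaves. That approach
gives no control of $J-\Jst$, and we do not use it. Holomorphic embeddings
of laminations in projective space were studied by Deroin \cite{Der}.
Non-Stein manifolds with convex boundary and exact symplectic form were
found by McDuff \cite{McD}; their boundary is disconnected, whereas the
example of Corollary \ref{cor:levi} is the standard symplectic ball.

Two questions are left open. We do not know whether the unit sphere of
$\C^3$ can be prescribed in Theorem \ref{thm:given}. For tame structures
on $\R^{2n}$, we do not decide whether compact analytic hypersurfaces can
contain complex submanifolds of dimension $k$ when $k\geq2$ and
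$n/3\leq k\leq n-2$.

\bigskip
\centerline{Background and preliminaries}
\bigskip

We use the following standard consequences of \cite{Car,Gra}. Smooth maps
and smooth sections of analytic bundles can be approximated by analytic
ones. An analytic section of a vector bundle, given along a closed
analytic submanifold $Z$, extends to a global analytic section. A compact
analytic submanifold $Z$ is the zero set of a proper analytic function
$q\geq0$.

\begin{lem}\label{lem:adapt}
For every $\varepsilon>0$ there is $\delta>0$, depending only on
$\varepsilon$ and $n$, with the following property. Let $Z\subset V$ be a
compact analytic submanifold, and let $E_1\subset E_2$ be $\delta$-complex
analytic subbundles of $TV|_Z$. Then there is an analytic structure $J$ on
$V$, compatible with $\omega$, which preserves $E_1$ and $E_2$ and
satisfies $\sup_V|J-J_0|<\varepsilon$. It can be taken arbitrarily
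$C^1$-close to $J_0$ on any given compact set disjoint from $Z$.
\end{lem}

\begin{proof}
When $\delta$ is small, the flag $E_1\subset E_2$ is close to a complex
flag, by compactness of the flag manifolds. Hence
\[
TV|_Z=E_1\oplus(E_1^\omega\cap E_2)\oplus E_2^\omega
\]
is an $\omega$-orthogonal sum of symplectic subbundles. On each summand
write $\omega=g(A\cdot,\cdot)$ and take the complex structure
$A(A^*A)^{-1/2}$. This defines an analytic compatible structure $J_Z$ on
$TV|_Z$. It equals $J_0$ when the flag is complex, so it tends uniformly
to $J_0$ as $\delta\to0$.

The compatible structures are exactly the $J_0e^{s}$, where $s$ is
symmetric and anticommutes with $J_0$. Write $J_Z=J_0e^s$ and extend $s$
to an analytic section with these two properties on $V$. Put
\[
s_\ell=e^{-\ell q(1+|s|^2)}\,s .
\]
Then $s_\ell=s$ on $Z$ and $|s_\ell|\leq|s|$ everywhere. As
$\ell\to\infty$, $s_\ell$ tends to $0$ uniformly outside any neighbourhood
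of $Z$, and in $C^1$ on compact subsets of $V\setminus Z$. Take
$J=J_0e^{s_\ell}$ with $\ell$ large.
\end{proof}

\section{Splitting a circle by a branched cover}

\begin{prop}\label{prop:split}
There are a compact Riemann surface with boundary $S$, a holomorphic map
$\pi:S\to\C$, and points $c_1,\dots,c_N\in\C$, with $N\geq1$, such that
$\partial S$ consists of $N+1$ circles and:
\begin{enumerate}
\item $\pi$ maps a collar of one of them, called \emph{incoming},
diffeomorphically onto an annulus $\{6\leq|z|\leq6+2s\}$;
\item $\pi-c_j$ maps a collar of the $j$-th remaining circle, called
\emph{outgoing}, diffeomorphically onto $\{1-2s\leq|z|\leq1\}$.
\end{enumerate}
Here $s>0$ is small, and $\pi$ has finitely many critical points.
\end{prop}

\begin{proof}
Let $K\subset\C$ be a convex body with smooth boundary, cut by a real line
into two closed pieces $K'$ and $K''$. Let $E'$ and $E''$ be smooth convex
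bodies whose interiors contain $K'$ and $K''$ respectively. Choose a
segment $I$ of the line which lies in the interiors of both $E'$ and
$E''$, and which contains $K'\cap K''$ in its relative interior.

Slit disjoint copies of $E'$ and $E''$ along $I$ and glue them crosswise.
The result is a Riemann surface over $\C$, branched at the two ends of
$I$. In it, $K'\subset E'$ and $K''\subset E''$ fit together into a copy
of $K$ that avoids the branch points. Remove the interior of this copy. We
obtain a surface with boundary $\partial K$, $\partial E'$,
$\partial E''$. Near its boundary it lies on the outer side of
$\partial K$ and on the inner sides of $\partial E'$ and $\partial E''$.

Start from $K=\{|z|\leq6\}$. Repeat the operation on $E'$ and $E''$, and
so on, gluing the successive surfaces along their common boundary curves.
Cut in halves by vertical and horizontal lines alternately, and enlarge
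the pieces very little each time. After finitely many steps all the bodies
have diameter less than $1$. Each is then contained in the interior of a
unit disc, with some centre $c_j$. Finally, glue on the annulus between
the body and the boundary of that disc.
\end{proof}

\section{Merging $m$ foliated tori}

We use coordinates $(z,w,\zeta)$ on $\C^3$ and write $\mathbb T$ for the
unit circle of $\C$.

\begin{prop}\label{prop:merge}
Let $m\geq1$. There is a compact $3$-manifold
$Q_m\subset\{1\leq|z|\leq6\}\subset\C^3$ with a foliation by surfaces,
which has the following properties.
\begin{enumerate}
\item Its boundary lies over $|z|=1$ and $|z|=6$. Near $|z|=1$ it is
$\{w^m=1,\ |\zeta|=1\}$. Near $|z|=6$ it is $\{w=0,\ |\zeta|=1\}$. In both
regions the leaves are the level sets of $\zeta$.
\item The foliation is defined by nowhere vanishing closed $1$-forms on
two open sets. They differ by the factor $m$ on the overlap, and they
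equal $d\arg\zeta$ near the boundary.
\item Let $Q_m(\mu,\kappa)$ be the image of $Q_m$ under
$(z,w,\zeta)\mapsto(z,\mu w,\kappa\zeta)$. Given $\delta>0$, its leaves
have $\delta$-complex tangent planes for all sufficiently small
$\mu,\kappa>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose smooth functions $a,b:[1,4]\to[0,1]$ such that $a=1$ on $[1,3]$,
$a=0$ near $4$, $b=0$ near $1$, and $b=1$ on $[3/2,4]$. Over
$1\leq|z|\leq4$ define $Q_m$ by
\begin{equation}\label{eq:fermat}
w^m=a(|z|)+b(|z|)\,\zeta\,(z/2)^m,\qquad \zeta\in\mathbb T .
\end{equation}
The right-hand side can vanish only when $|z|=2$. Near that circle it
equals $1+\zeta(z/2)^m$, which has simple zeros in $z$. So
\eqref{eq:fermat} defines a manifold on which $\zeta$ is a submersion. We
foliate it by the level sets of $\zeta$. Near $|z|=4$ it is parametrized
by
\[
w=\tau z/2,\qquad\zeta=\tau^m,\qquad\tau\in\mathbb T .
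\]

Next choose smooth functions $c,e:[4,6]\to[0,1]$ such that $c=1$ on
$[4,5]$, $c=0$ near $6$, $e=0$ near $4$, and $e=1$ on $[5,6]$. Over
$4\leq|z|\leq6$ define $Q_m$ as the image of
\[
(z,\tau)\longmapsto
\bigl(z,\ c(|z|)\,\tau z/2,\ (1-e(|z|))\,\tau^m+e(|z|)\,\tau\bigr),
\]
foliated by the level sets of $\tau$. This map is an embedding, because
$\tau$ can be read from the second coordinate when $|z|\leq5$ and from the
third when $|z|\geq5$. The two parts fit together smoothly, and (1) holds.
The forms in (2) are $d\arg\zeta$ on the first part and $d\arg\tau$ on the
second.

Over $3/2\leq|z|\leq3$ the leaves of $Q_m(\mu,\kappa)$ are complex curves.
Elsewhere they are local graphs over the $z$-plane, with slope at most
$C_m(\mu+\kappa)$. This proves (3).
\end{proof}

\section{Proof of Theorem \ref{thm:key}}

The surface $S$ of Proposition \ref{prop:split} is fixed once and for all,
and the implied constants in $O(\cdot)$ depend only on it. We choose three
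parameters, in this order: $R$ large, $\mu$ small, and $\kappa$ small.

\subsection*{Step 1: a finite family of frames}
Let $\Gamma\subset SU(2)$ be a finite set that is $R^{-2}$-dense for the
operator norm. Choose distinct numbers $t_\gamma\in\C$, for
$\gamma\in\Gamma$, with $|t_\gamma|\leq1/R$. Define complex affine
isometries of $\C^3$ by
\[
\varphi_\gamma(z,w,\zeta)=\bigl(\gamma\cdot(z,R+\zeta),\ w+t_\gamma\bigr)
\in\C^2\times\C .
\]
For $c\in\C$ consider
\[
k_c=\frac1{\sqrt{R^2+|c|^2}}
\begin{pmatrix}R&c\\-\bar c&R\end{pmatrix}\in SU(2).
\]
We have $k_c\cdot(z,R)=(1+|c|^2/R^2)^{-1/2}(z+c,\ R-\bar cz/R)$. For
bounded $c$ and $z$, this differs from $(z+c,R)$ by $O(1/R)$ in the $C^1$
norm.

For each $\gamma\in\Gamma$ and $1\leq j\leq N$, choose
$\gamma_j\in\Gamma$ within $R^{-2}$ of $\gamma k_{c_j}$. Then
\begin{equation}\label{eq:close}
\varphi_\gamma(z+c_j,0,0)-\varphi_{\gamma_j}(z,0,0)=O(1/R)
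\quad\text{in }C^1(\{|z|\leq1\}).
\end{equation}

Regard the pair $(\gamma,j)$ as an arrow from $\gamma$ to $\gamma_j$.
Replace $\Gamma$ by a minimal nonempty subset that is stable under all
arrows. Every $\gamma\in\Gamma$ now receives a number $m_\gamma\geq1$ of
arrows, since otherwise it could be removed. Label the arrows that end at
$\gamma$ bijectively by the $m_\gamma$-th roots of unity. Let
$\epsilon_{\gamma,j}$ be the label of the arrow $(\gamma,j)$.

\subsection*{Step 2: nearly complex surfaces}
Fix a smooth function $h:S\to\C$ which vanishes on the collars and is a
holomorphic coordinate near each critical point of $\pi$. Define
$G_\gamma:S\to\C^3$ as follows. Outside the outgoing collars put
\[
G_\gamma=\varphi_\gamma(\pi,\mu h,0).
\]
On the $j$-th outgoing collar, interpolate by a fixed cut-off function
between this map and
\[
\varphi_{\gamma_j}(\pi-c_j,\ \mu\epsilon_{\gamma,j},\ 0).
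\]
We do so in such a way that $G_\gamma$ equals the latter map where
$1-s\leq|\pi-c_j|\leq1$.

Near the critical points of $\pi$, the map $G_\gamma$ is a holomorphic
immersion. Elsewhere $|d\pi|$ is bounded below, and by \eqref{eq:close}
the map $G_\gamma$ differs from the holomorphic map
$\varphi_\gamma(\pi,0,0)$ by $O(1/R+\mu)$ in $C^1$. We fix $R$ so large
that, for all small $\mu>0$, every $G_\gamma$ is an immersion with
$\delta/4$-complex tangent planes. This also fixes $\Gamma$ and the
integers $m_\gamma$.

Let $\Sigma=\Gamma\times S$, and let $G:\Sigma\to\C^3$ be given by the
maps $G_\gamma$. Let $C\subset\Sigma$ be the union of the closed collars
of width $s$. For $\kappa\geq0$ put
\[
P_\kappa=\bigcup_{\gamma\in\Gamma}
\varphi_\gamma\bigl(Q_{m_\gamma}(\mu,\kappa)\bigr).
\]
Three kinds of pieces are attached to the frame $\varphi_\gamma$. In its
coordinates $(z,w,\zeta)$ they are:
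\begin{itemize}
\item $m_\gamma$ outgoing collars, over $1-s\leq|z|\leq1$, at the distinct
levels $w=\mu\epsilon$, where $\epsilon^{m_\gamma}=1$;
\item the set $Q_{m_\gamma}(\mu,\kappa)$, over $1\leq|z|\leq6$;
\item one incoming collar, over $6\leq|z|\leq6+s$, at the level $w=0$.
\end{itemize}
On all these pieces the last coordinate of $\C^3$ tends to $t_\gamma$ as
$\mu\to0$. We fix $\mu$ so small that pieces attached to different frames
have disjoint projections to the last coordinate. We also require that the
leaves of $P_\kappa$ be $\delta/2$-complex for all small $\kappa>0$, which
is possible by Proposition \ref{prop:merge}(3). Now $G$ is injective on
$C$, and $G(C)\cap P_0=G(\partial\Sigma)$.

\subsection*{Step 3: general position and thickening}
The set $P_0$ is a smooth image of a compact $3$-manifold. Since
$2+2<6$ and $2+3<6$, a generic small perturbation of $G$ on
$\Sigma\setminus C$, in the strong Whitney topology, has no double points
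there and avoids $G(C)\cup P_0$. We may therefore assume that $G$ is an
embedding with $\delta/3$-complex tangent planes, that it is unchanged on
$C$, and that
\begin{equation}\label{eq:disj}
G(\overline{\Sigma\setminus C})\cap P_0=\emptyset .
\end{equation}

We may suppose that $\delta$ is small. The tangent planes of $G$ are then
close to a smooth field $L$ of complex lines, which equals the tangent
plane field on $C$. The unit sphere bundle of $L^\perp$ has fibre $S^3$,
and $\Sigma$ has dimension $2$. Hence this bundle has a section $\nu$
which, on each collar, is the $\zeta$-direction of the frame to which the
collar is attached.

The plane $\C\nu$ meets the tangent plane of $G$ only at $0$. So for small
$\kappa>0$ the map
\[
G^\kappa:\Sigma\times\mathbb T\to\C^3,\qquad
G^\kappa(x,\tau)=G(x)+\kappa\tau\,\nu(x),
\]
is an embedding, and the surfaces $\tau=\text{const}$ have
$\delta/2$-complex tangent planes.

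By \eqref{eq:disj} and compactness, the image of
$\overline{\Sigma\setminus C}\times\mathbb T$ is disjoint from $P_\kappa$
when $\kappa$ is small. On the collars, $G^\kappa$ reads
$(z,\mu\epsilon,\kappa\tau)$ or $(z,0,\kappa\tau)$ in the relevant frame.
By Proposition \ref{prop:merge}(1), the collars therefore meet $P_\kappa$
exactly along its boundary tori. They continue it smoothly, together with
its foliation. Thus
\[
M=G^\kappa(\Sigma\times\mathbb T)\cup P_\kappa
\]
is a closed smooth submanifold of $\C^3$, foliated by surfaces with
$\delta/2$-complex tangent planes. We replace $M$ by one of its
components.

\subsection*{Step 4: analyticity}
By Proposition \ref{prop:merge}(2), the foliation is defined on the sets
of an open cover by nowhere vanishing closed forms $\alpha_i$, which
differ by positive constant factors. Put $\alpha=\sum\chi_i\alpha_i$,
where $(\chi_i)$ is a partition of unity. Locally $\alpha=f_i\alpha_i$
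with $f_i>0$. The forms $d\log f_i$ agree on overlaps and define a closed
form $\eta$, with $d\alpha=\eta\wedge\alpha$.

Give $M$ an analytic structure and an analytic metric. Multiplying
$\alpha$ by a positive function changes $\eta$ by an exact form. So we may
assume that $\eta$ is harmonic, hence analytic. The operator
$d_\eta=d-\eta\wedge$ defines an elliptic complex with analytic
coefficients, and $d_\eta\alpha=0$. The Hodge decomposition for this
complex gives
\[
\alpha=\alpha_0+d_\eta u,
\]
where $u$ is a smooth function and $\alpha_0$ is $d_\eta$-harmonic. By
elliptic regularity $\alpha_0$ is analytic.

Replace $u$ by an analytic function that is $C^1$-close to it. The new
form $\alpha$ is analytic, vanishes nowhere, and still satisfies
$d\alpha=\eta\wedge\alpha$. Finally replace the inclusion of $M$ by a
$C^1$-close analytic embedding. If both approximations are close enough,
the planes $\ker\alpha$ are $\delta$-complex. \qed

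\section{Proof of Theorems \ref{thm:main} and \ref{thm:given}}

Theorem \ref{thm:key} is invariant under dilations. Take an analytic chart
at a point $p\in V$ whose differential identifies $(T_pV,J_0,g)$ with the
standard $\C^n$. Shrinking $M\subset\C^3\subset\C^n$ towards the origin
gives a foliated analytic submanifold of $V$ near $p$, whose leaves are as
nearly complex for $J_0$ as we wish.

\subsection*{Proof of Theorem \ref{thm:given}}
Take $p\in H$. Since $n-1\geq3k$, we can choose the chart so that
$\C^{3k}\subset T_pH$. Near $p$, the hypersurface $H$ is an analytic graph
over $T_pH$, tangent to it at $p$. Shrink the product
$M^k\subset\C^{3k}$, with its product foliation, and lift it to this
graph. We get a closed analytic submanifold $Z\subset H$ whose leaves have
real dimension $2k$ and are as nearly complex as we wish. Apply Lemma
\ref{lem:adapt} with $E_1=E_2$ the tangent bundle of the foliation. \qed

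\subsection*{Proof of Theorem \ref{thm:main}}
We may assume $\varepsilon<1/100$. Let $\delta<1/100$ be given by Lemma
\ref{lem:adapt} for this $\varepsilon$. Place $M$ in $U$ as above, and put
$F=\ker\alpha$. We take $F$ so nearly complex that Lemma \ref{lem:adapt}
provides an analytic compatible structure $J_1$ that preserves $F$ and
satisfies $|J_1-J_0|<\delta/4$.

Let $\lambda$ be the restriction to $M$ of the form $\sum x_jdy_j$ of the
chart. Since the leaves are nearly complex, $d\lambda$ is positive on $F$
for the orientation given by $J_1$.

\medskip
\noindent\emph{The model.}
Along $M$ we use the Hermitian structure defined by $\omega$ and $J_1$.
Let $X$ be the unit vector field tangent to $M$, orthogonal to $F$, with
$\alpha(X)>0$. Rescale $\alpha$ so that $\alpha(X)=1$. We still have
$d\alpha=\eta\wedge\alpha$ for some $1$-form $\eta$.

Let $E$ be the orthogonal complement of $F\oplus\R X\oplus\R J_1X$. It is
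an analytic Hermitian bundle of rank $n-2\geq1$, and we take its product
$\langle\cdot,\cdot\rangle$ to be linear in the first variable. The map
\[
(x,y,w)\longmapsto\exp_x(yJ_1X+w),\qquad x\in M,\ y\in\R,\ w\in E_x,
\]
identifies a neighbourhood of $M$ with a neighbourhood of the zero section
of $\R\oplus E$. Put
\[
\rho=y^2+|w|^2,\qquad\Omega=\{\rho<r^2\},\qquad H=\{\rho=r^2\}.
\]

Fix an analytic unitary connection $\nabla$ on $E$, and set
\[
D=\nabla+iK\lambda .
\]
The constant $K>0$ will be chosen first, and $r$ afterwards. The curvature
of $D$ is $\Theta=\Theta_\nabla+iK\,d\lambda$.

A tangent vector $v$ of the tube is determined by its projection to
$TM=F\oplus\R X$, by $dy(v)$, and by $Dw(v)\in E$. We use the direct sum
metric in these components. Let $\hat J$ be the structure that acts by
$J_1$ on $F$, by $X\mapsto\partial_y\mapsto-X$, and by $i$ on $E$. Along
$M$ it equals $J_1$. Hence, for fixed $K$ and small $r$, we have
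$|\hat J-J_0|<\delta$ on $H$, and the model norm and the norm of $g$
differ by a factor less than $2$.

Put $\theta=-\frac12d\rho\circ\hat J$. A direct computation gives
\[
\theta=-y\alpha+\im\langle Dw,w\rangle,\qquad
d\theta=\sigma-y\,\eta\wedge\alpha+\im\langle\Theta w,w\rangle,
\]
where
\[
\sigma(v,v')=(\alpha\wedge dy)(v,v')+2\im\langle Dw(v'),Dw(v)\rangle .
\]
Consider the following analytic subbundles of $TH$:
\[
\xi=\ker d\rho\cap\ker\theta,\qquad
\Pi=\{v:\ \alpha(v)=dy(v)=0,\ Dw(v)=0\}.
\]
We have $\Pi\subset\xi$, and both are invariant under $\hat J$. They are
therefore $\delta$-complex.

\medskip
\noindent\emph{The structure $J$.}
Apply Lemma \ref{lem:adapt} to $Z=H$ and the flag $\Pi\subset\xi$. We get
an analytic compatible $J$ that preserves $\Pi$ and $\xi$, satisfies
$\sup_V|J-J_0|<\varepsilon$, and has the $C^1$ property required in the
theorem. On $H$ we have $|J-\hat J|\leq1/10$ in the model norm.

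The submanifolds $M_\pm=\{y=\pm r,\ w=0\}$ of $H$ are copies of $M$, and
their leaves are tangent to $\Pi$. These leaves are therefore
$J$-holomorphic curves. This proves (2).

We have $T^JH=\xi$. The restrictions to $H$ of $\theta$ and of
$-d\rho\circ J$ thus have the same kernel. Since $|J-\hat J|\leq1/10$,
they differ by a positive factor. So the Levi form of $H$ is a positive
multiple of $v\mapsto d\theta(v,Jv)$ on $\xi$.

\medskip
\noindent\emph{The Levi form.}
Write $v\in\xi$ as $v=a+b$, with $a\in\Pi$ and $b\in\xi$ orthogonal to
$\Pi$. Below, $c>0$ and $C>0$ are constants that depend only on $M$,
$\eta$, $\lambda$ and $\nabla$, and not on $K$ or $r$. We estimate the
three terms of $d\theta(v,Jv)$.

The bundle $\Pi$ lies in the kernel of $\sigma$, and $Ja\in\Pi$. Also
$\sigma(b,\hat Jb)\geq|b|^2$, and $\sigma$ has norm at most $2$. Hence
\[
\sigma(v,Jv)=\sigma(b,Jb)\geq\tfrac45|b|^2 .
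\]

On $\xi$ the equation $\theta=0$ gives $|y\alpha|\leq|w|\,|Dw|$. We apply
this to $v$ and to $Jv$, for which $|Dw(v)|\leq|b|$ and
$|Dw(Jv)|=|Dw(Jb)|\leq2|b|$. It follows that
\[
|y\,(\eta\wedge\alpha)(v,Jv)|\leq C|w|\,|b|\,(|a|+|b|).
\]

Finally, $J$ is close to $\hat J$ on $\Pi$, so
$d\lambda(a,Ja)\geq c|a|^2$. Therefore
\[
\im\langle\Theta(v,Jv)w,w\rangle\geq
|w|^2\Bigl((cK-C)|a|^2-C(K+1)\,|b|\,(|a|+|b|)\Bigr).
\]

Choose $K$ with $cK\geq C+2C^2+1$. Then choose $r$ small enough for the
preceding requirements, and such that $\overline\Omega\subset U$,
$(K+1)r\leq1$ and $2Cr\leq1/20$. Since $|w|\leq r$, adding the three
estimates gives
\begin{align*}
d\theta(v,Jv)&\geq\tfrac34|b|^2-2C|w|\,|a|\,|b|+(cK-C)|w|^2|a|^2\\
&\geq\tfrac14|b|^2+|w|^2|a|^2 .
\end{align*}
This is nonnegative, and it is positive definite where $w\neq0$, that is,
outside $M_+\cup M_-$. This proves (1) and (3). \qed

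\section{Proof of Theorem \ref{thm:div}}

We use positivity of intersections in the following form
\cite[Proposition 7.1]{CM}. Let $Y$ be a $J$-complex submanifold of
complex codimension one, and let $u$ be a $J$-holomorphic curve with
$u(z_0)\in Y$. Then either $u$ maps a neighbourhood of $z_0$ into $Y$, or
$z_0$ is isolated in $u^{-1}(Y)$ and has positive local intersection
number.

\begin{prop}\label{prop:nolam}
Let $n\geq2$ and let $J$ be a smooth structure on $\R^{2n}$ tamed by
$\ost$. There is no nonempty compact set $\Lambda$ such that each point of
$\Lambda$ lies on a germ of $J$-complex hypersurface contained in
$\Lambda$.
\end{prop}

\begin{proof}
Suppose that $\Lambda$ exists. Choose concentric open balls
$B_1\Subset B_2\Subset B_3$ with $\Lambda\subset B_1$. Identify $B_3$
symplectically with the complement of a hyperplane $Y_\infty$ in
$\C P^n$, for a suitable multiple of the Fubini--Study form. Let $J'$ be a
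tame structure on $\C P^n$ which equals $J$ on $B_1$ and is standard
outside $B_2$. We call a $J'$-holomorphic sphere of degree one a
\emph{line}.

By Stokes' formula, no line lies in $B_3$. So a line that avoids the shell
$B_2\setminus\overline B_1$ is an ordinary projective line, and it is
Fredholm regular. Every line is simple, and no bubbling occurs in degree
one. After a generic perturbation of $J'$ in the shell, the unparametrized
lines therefore form a closed manifold of dimension $4n-4$
\cite[Chapters 3 and 5]{MS}. Let $\mathcal M$ be the component that
contains the projective lines of $Y_\infty$.

Let $\mathcal U\to\mathcal M$ be the universal sphere bundle. Consider the
evaluation map
\[
\mathcal U\times_{\mathcal M}\mathcal U\longrightarrow\C P^n\times\C P^n ,
\]
a map between closed manifolds of dimension $4n$. By positivity of
intersections, a line through two distinct points of $Y_\infty$ lies in
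$Y_\infty$. So such a pair of points has exactly one preimage. It is a
regular value, because $J'$ is standard near $Y_\infty$. The evaluation
map thus has degree $1$ modulo $2$, and it is onto.

The set $\mathcal A$ of lines in $\mathcal M$ that meet $\Lambda$ is
therefore nonempty. It is closed because $\Lambda$ is compact. To see that
it is open, take $u\in\mathcal A$. The set $u^{-1}(\Lambda)$ is a nonempty
closed proper subset of the sphere, so it has a boundary point $z_0$. Let
$Y\subset\Lambda$ be a germ of complex hypersurface through $u(z_0)$. No
neighbourhood of $z_0$ is mapped into $Y$. Hence the intersection at $z_0$
is isolated and positive, and every line close to $u$ meets $Y$.

We conclude that $\mathcal A=\mathcal M$. This is impossible, since the
lines of $Y_\infty$ do not meet $\Lambda$.
\end{proof}

\medskip
\centerline{End of the proof of Theorem \ref{thm:div}}
\medskip

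Let $H$ be a compact analytic hypersurface. Let $\Lambda\subset H$ be the
set of points at which all iterated brackets of a local analytic frame of
$T^JH$ lie in $T^JH$. This set does not depend on the frame, and it is
compact.

Nagano's theorem \cite{Nag} states that a Lie algebra of analytic vector
fields has an integral manifold through every point: its tangent spaces
are the spaces of values of the algebra. Through a point of $\Lambda$,
this integral manifold has dimension $2n-2$. Its tangent spaces are
therefore those of $T^JH$. So it is a $J$-complex hypersurface, and it is
contained in $\Lambda$. By Proposition \ref{prop:nolam}, $\Lambda$ is
empty.

On the other hand, a germ of $J$-complex hypersurface $Y\subset H$ would
satisfy $TY=T^JH|_Y$. All the brackets would then be tangent to $Y$, and
$Y$ would lie in $\Lambda$. Hence no such germ exists. \qed

\end{document}
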